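\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{On the Zeros of the Miller Basis, via Poincar\'e Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Raveh's theorem that the Miller cusp form $q^m+O(q^{\ell+1})$ has all of its finite zeros on the unit arc once $\ell$ exceeds a linear function of $m$. The proof compares the form with a Poincar\'e series by one application of Cauchy's estimate. It needs no computer, and it relaxes the condition $\ell>4.5m+9.5$ to $\ell>\frac53m+1$.
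\end{abstract}
\maketitle

\section{Introduction}

For an even integer $k\ge4$, write $k=12\ell+k'$ with $k'\in\{0,4,6,8,10,14\}$. The space $M_k$ of modular forms of weight $k$ for $\mathrm{SL}_2(\Z)$ has dimension $\ell+1$, and its elements are power series in $q=e^{2\pi i\tau}$, with $\tau$ in the upper half plane $\HH$. By the valence formula, a form vanishing to order $m$ at infinity has $\ell-m+O(1)$ zeros in the fundamental domain
\[
\cF=\left\{\tau\in\HH:|\tau|\ge1,\ -\tfrac12\le\Re\tau\le0\right\}\cup\left\{\tau\in\HH:|\tau|>1,\ 0<\Re\tau<\tfrac12\right\}.
\]
In 1970, F.~Rankin and P.~Swinnerton-Dyer \cite{RSD} located all the zeros of the Eisenstein series on the arc
\[
\cA=\left\{e^{i\theta}:\tfrac{\pi}{2}\le\theta\le\tfrac{2\pi}{3}\right\},
\]
by comparing the series with a cosine and counting sign changes. R.~Rankin \cite{Rankin} carried their argument over to Poincar\'e series.

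Our subject is the Miller basis of $M_k$, which consists of the forms
\[
g_{k,m}=q^m+O(q^{\ell+1}),\qquad 0\le m\le\ell.
\]
W.~Duke and P.~Jenkins \cite{DJ} proved that the zeros of $g_{k,0}$ in $\cF$ lie on $\cA$. R.~Raveh \cite[Theorems 1.1 and 4.1]{Raveh} proved the same for $m\ge1$ and $\ell>4.5m+9.5$, together with uniform distribution for fixed $m$. L.~Chiriac and A.~Jorza \cite{CJ} then placed the zeros on $\cA$ for $m/\ell<0.6194$ and sufficiently large $k$. For larger $m$ the zeros can leave the arc; see \cite{CJ}, \cite{Rudnick}, \cite{Zilka}. We give a new proof of Raveh's theorem, with smaller constants:

\begin{thm}\label{main}
Let $m\ge1$ and $\ell>\frac53m+1$. Then every zero of $g_{k,m}$ in $\cF$ lies on $\cA$. For fixed $m$, these zeros become uniformly distributed on $\cA$ as $k\to\infty$.
\end{thm}

The proofs in \cite{DJ}, \cite{Raveh} and \cite{CJ} write $g_{k,m}(z)$ as a contour integral and push the contour below the arc, across poles that move with $z$. Different parts of the arc then need different contours: there are two parts in \cite{DJ} and \cite{Raveh}, and a thousand in \cite{CJ}. The explicit bound in \cite{Raveh} also depends on computer-assisted estimates for the $j$-function along these contours.

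We work instead with the Poincar\'e series $P=P_{k,m}$. The modular form $P-g_{k,m}$ has the same coefficients as $P-q^m$ up to $q^\ell$, and $P-q^m$ is small on the line $\Im\tau=\frac32$. Cauchy's estimate on that line shows that $P-g_{k,m}$ is small on the whole arc. The line lies \emph{above} the arc, so no pole is crossed. Moreover $|q|<10^{-4}$ there, so crude bounds on $q$-expansions suffice.

The ingredients have precedents, although we prove the versions we need. On the arc, Lemma~\ref{poincare} is an estimate of the type used in \cite{Rankin}. The identity behind Lemma~\ref{cauchy} is the integral formula of \cite[Lemma~2]{DJ}. The count of sign changes is that of \cite{RSD}, as used in \cite{DJ} and \cite{Raveh}. The idea of locating zeros by viewing a form as a perturbation of an Eisenstein series appears in the work of J.~Getz \cite{Getz}. What we add is the comparison of $g_{k,m}$ with $P_{k,m}$ on a high line.

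After fixing notation in \S\ref{background}, we prove Theorem~\ref{main} in \S\ref{proof}. In \S\ref{constants} we note that the same proof reaches the range $m/\ell<0.6194$ of \cite{CJ}. In \S\ref{m1} we deduce Raveh's second theorem, whose original proof required computing roots numerically for all $\ell\le14$:

\begin{thm}[{\cite[Theorem 1.2]{Raveh}}]\label{first}
If $\ell\ge1$, then every zero of $g_{k,1}$ in $\cF$ lies on $\cA$.
\end{thm}

\section{Background on Modular Forms}\label{background}

\subsection{Definitions}
The facts in this section are classical; see \cite[Chapter VII]{Serre} and \cite[Chapter 3]{Iwaniec}. With $\sigma_s(n)=\sum_{d\mid n}d^s$, put
\begin{gather*}
E_4=1+240\sum_{n\ge1}\sigma_3(n)q^n,\qquad E_6=1-504\sum_{n\ge1}\sigma_5(n)q^n,\\
\Delta=\frac{E_4^3-E_6^2}{1728}=q\prod_{n\ge1}(1-q^n)^{24},\qquad j=\frac{E_4^3}{\Delta}=q^{-1}+744+O(q).
\end{gather*}
The function $j$ is injective on $\cF$ and maps $\cA$ onto $[0,1728]$. Write $k'=4a+6b$ with $a\in\{0,1,2\}$ and $b\in\{0,1\}$, and set $E_{k'}=E_4^aE_6^b$. In $\cF$, this form can vanish only at the endpoints of $\cA$. We have $E_{k'}E_{14-k'}=E_{14}$ and
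\begin{equation}\label{dj}
-q\frac{dj}{dq}=\frac{E_{14}}{\Delta},
\end{equation}
since $-\Delta\cdot q\,dj/dq=1+O(q)$ lies in the one-dimensional space $M_{14}$.

Let $e(x)=e^{2\pi ix}$. For $m\ge1$, the Poincar\'e series is
\begin{equation}\label{Pdef}
P(\tau)=P_{k,m}(\tau)=e(m\tau)+\sum_{\substack{c\ge1,\ d\in\Z\\ \gcd(c,d)=1}}\frac{e(m\gamma_{c,d}\tau)}{(c\tau+d)^k},
\end{equation}
where $\gamma_{c,d}\in\mathrm{SL}_2(\Z)$ is any matrix with bottom row $(c,d)$. The series converges absolutely and belongs to $M_k$. Its term with $(c,d)=(1,0)$ is $\tau^{-k}e(-m/\tau)$.

\subsection{The Miller Basis on the Arc}
Each $f\in M_k$ equals $\Delta^\ell E_{k'}F(j)$ for a unique polynomial $F$ of degree at most $\ell$, called its Faber polynomial. In particular,
\begin{equation}\label{faber}
g_{k,m}=\Delta^\ell E_{k'}F_{k,m}(j),
\end{equation}
where $F_{k,m}$ is monic of degree $D=\ell-m$. The Fourier coefficients of $g_{k,m}$ are real. For $|z|=1$ this gives $\overline{g_{k,m}(z)}=g_{k,m}(-1/z)=z^kg_{k,m}(z)$, and so
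\[
G(\theta)=e^{ik\theta/2}e^{2\pi m\sin\theta}g_{k,m}(e^{i\theta})
\]
is real. We will compare it with $2\cos h(\theta)$, where
\[
h(\theta)=\frac{k\theta}{2}+2\pi m\cos\theta.
\]

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Bounds for $E_4$, $E_6$ and $\Delta$}
Suppose $|q|<\frac1{64}$. From $\sigma_3(n)\le\sigma_5(n)\le n^6\le64^{n-1}$ we get
\[
|E_4-1|\le\frac{240}{|q|^{-1}-64},\qquad |E_6-1|\le\frac{504}{|q|^{-1}-64},
\]
and the product formula gives
\[
\bigl|\log|\Delta/q|\bigr|\le24\sum_{n\ge1}\frac{|q|^n}{1-|q|}\le\frac{24}{|q|^{-1}-2}.
\]
On $\cA$ we have $|q|^{-1}\ge e^{\pi\sqrt3}>230$, and on the line $\Im\tau=\frac32$ we have $|q|^{-1}=e^{3\pi}=12391.6\ldots$. Therefore
\begin{align}
|E_4|&<5, & |E_6|&<5, & |\Delta|&<1.12\,|q| &&\text{on }\cA,\label{arc}\\
|E_4-1|&<0.02, & |E_6-1|&<0.042 & & &&\text{for }\Im\tau\ge\tfrac32,\label{high}
\end{align}
and
\begin{equation}\label{line}
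|\Delta|^{-1}<12500\qquad\text{for }\Im\tau=\tfrac32.
\end{equation}

\subsection{The Main Estimate}
The theorem will follow from this proposition:

\begin{prop}\label{key}
Let $1\le m\le\ell$ and $\frac k2-2\pi m\ge11$. Then for all $\theta\in\left[\frac\pi2,\frac{2\pi}3\right]$,
\[
|G(\theta)-2\cos h(\theta)|\le1.05+2.5\,(0.47)^\ell(3.5)^m.
\]
\end{prop}

Its proof uses two lemmas. The first estimates $P$, both on the arc and on the line.

\begin{lemma}\label{poincare}
Suppose $\frac k2-2\pi m\ge11$. Let $\tau=x+iy\in\HH$ with $|x|\le\frac12$, $|\tau|\ge1$ and $y\le\frac32$. Then
\begin{equation}\label{P1}
\left|P(\tau)-e(m\tau)-\tau^{-k}e(-m/\tau)\right|\le1.05\left|\tau^{-k}e(-m/\tau)\right|.
\end{equation}
If $y=\frac32$, then also
\begin{equation}\label{P2}
|P(\tau)-e(m\tau)|\le2.05\left(\tfrac23\right)^ke^{-4\pi m/3}.
\end{equation}
\end{lemma}

\begin{proof}
The $(c,d)$ term of \eqref{Pdef} has modulus $\phi(|c\tau+d|^2)$, where $\phi(N)=N^{-k/2}e^{-2\pi my/N}$. For $N\ge y$,
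\[
\frac{N\phi'(N)}{\phi(N)}=-\frac k2+\frac{2\pi my}{N}\le-11.
\]
Since $|\tau|^2\ge y$, it follows that $\phi(u|\tau|^2)\le u^{-11}\phi(|\tau|^2)$ for $u\ge1$. Put $u_{c,d}=|c\tau+d|^2/|\tau|^2$. For $c\ge1$ we have
\[
|c\tau+d|^2-|\tau|^2\ge c^2+2cdx+d^2-1\ge c^2-c|d|+d^2-1\ge0,
\]
and $|\tau|^2\le\frac52$, so
\[
u_{c,d}\ge1+\tfrac25\left(c^2+2cdx+d^2-1\right)\ge1.
\]
One of the two pairs $(1,\pm1)$ has $dx\ge0$, and hence $u_{c,d}\ge\frac75$. For each integer $r\ge2$ there are at most $4r$ pairs with $\max(c,|d|)=r$. These satisfy $c^2-c|d|+d^2\ge\frac34r^2$, and hence $u_{c,d}\ge\frac35+\frac3{10}r^2\ge\frac9{10}r$. Altogether,
\[
\sum_{(c,d)\ne(1,0)}u_{c,d}^{-11}\le1+\left(\tfrac57\right)^{11}+4\left(\tfrac{10}9\right)^{11}\sum_{r\ge2}r^{-10}<1+0.03+0.02,
\]
which proves \eqref{P1}. If $y=\frac32$, then $|\tau|^2\ge\frac94\ge y$. Thus $\phi(|\tau|^2)\le\phi(\frac94)=(\frac23)^ke^{-4\pi m/3}$, and \eqref{P2} follows from \eqref{P1}.
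\end{proof}

The second lemma bounds a modular form on the arc in terms of any power series with the same first $\ell+1$ coefficients.

\begin{lemma}\label{cauchy}
Let $f\in M_k$, and let $R$ be a power series in $q$, convergent for $|q|<1$, with $f=R+O(q^{\ell+1})$. Then for all $z\in\cA$,
\[
|f(z)|\le1.2\left|\Delta(z)^\ell E_{k'}(z)\right|\max_{\Im\tau=3/2}\left|\frac{R(\tau)}{\Delta(\tau)^\ell}\right|.
\]
\end{lemma}

\begin{proof}
Put $w=j(z)=1728t$, so that $0\le t\le1$, and define
\[
K=\frac{E_{14-k'}}{(j-w)\Delta}=\frac{E_4^{2-a}E_6^{1-b}}{(1-t)E_4^3+tE_6^2}.
\]
Consider $K$ on the disk $|q|\le e^{-3\pi}$. By \eqref{high}, both $E_4^3$ and $E_6^2$ are within $0.09$ of $1$, and hence so is their convex combination in the denominator. The numerator has modulus at most $1.02^2\cdot1.042<1.09$. So $K$ is holomorphic on the disk, and $|K|\le1.09/0.91<1.2$.

Let $F$ be the Faber polynomial of $f$, and choose a polynomial $Q$ with $F(X)=F(w)+(X-w)Q'(X)$. By \eqref{dj},
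\[
\frac{fK}{\Delta^\ell}=F(j)\,\frac{-q\,dj/dq}{j-w}=F(w)\,\frac{-q\,dj/dq}{j-w}-q\frac{d}{dq}Q(j).
\]
On the right, the first term is $F(w)+O(q)$, and the second is a Laurent series with no constant term. So the constant term of $fK/\Delta^\ell$ is $F(w)$. The same is true of $RK/\Delta^\ell$, because $(f-R)K/\Delta^\ell=O(q)$. Hence $F(w)$ is the mean of $RK/\Delta^\ell$ over the circle $|q|=e^{-3\pi}$. Since $f(z)=\Delta(z)^\ell E_{k'}(z)F(w)$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $z=e^{i\theta}\in\cA$ and $s=|e(z)|=e^{-2\pi\sin\theta}<\frac1{230}$. Multiplication by $e^{ik\theta/2}s^{-m}$ turns $g_{k,m}(z)$ into $G(\theta)$, and turns $e(mz)$ and $z^{-k}e(-m/z)$ into $e^{ih(\theta)}$ and $e^{-ih(\theta)}$. So \eqref{P1} reads
\begin{equation}\label{step1}
\left|e^{ik\theta/2}s^{-m}P(z)-2\cos h(\theta)\right|\le1.05.
\end{equation}
Now apply Lemma~\ref{cauchy} with
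\[
f=P-g_{k,m},\qquad R=P-q^m.
\]
By periodicity, \eqref{P2} bounds $R$ on the whole line $\Im\tau=\frac32$. By \eqref{arc} and $5<(\frac32)^4$, we have $|E_{k'}(z)|\le(\frac32)^{k'}$ and $|\Delta(z)|\le1.12s$. Using \eqref{line}, and then $s^{\ell-m}\le230^{m-\ell}$, we obtain
\begin{equation}\label{step2}
\begin{split}
s^{-m}|P(z)-g_{k,m}(z)|
&\le1.2\cdot2.05\left(1.12\cdot12500\cdot\left(\tfrac23\right)^{12}\right)^{\ell}s^{\ell-m}e^{-4\pi m/3}\\
&\le2.5\,A^\ell B^m,
\end{split}
\end{equation}
where
\begin{equation}\label{AB}
A=\frac{1.12\cdot12500}{230}\left(\frac23\right)^{12}<0.47,\qquad B=230\,e^{-4\pi/3}<3.5.
\end{equation}
The proposition follows from \eqref{step1}, \eqref{step2} and the triangle inequality. \qed

\subsection{Proof of Theorem \ref{main}}\label{count}
As $\ell$ and $m$ are integers, the hypothesis says that $3\ell\ge5m+4$, or equivalently $\ell\ge3+\frac53(m-1)$. Hence $\frac k2-2\pi m\ge(10-2\pi)m+8>11$, and Proposition~\ref{key} applies. Since $(0.47)^5(3.5)^3<1$, we have $(0.47)^\ell(3.5)^m\le(0.47)^3\cdot3.5<0.37$. Therefore
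\begin{equation}\label{less2}
|G(\theta)-2\cos h(\theta)|<2\qquad\text{for all }\theta\in\left[\tfrac\pi2,\tfrac{2\pi}3\right].
\end{equation}

We have $h'\ge\frac k2-2\pi m>0$, so $h/\pi$ increases strictly on this interval from $\frac k4$ to $\frac k3-m$. From $k=12\ell+4a+6b$ we find
\[
n_0:=\left\lceil\tfrac k4\right\rceil=3\ell+a+2b,\qquad\left\lfloor\tfrac k3\right\rfloor-m=4\ell+a+2b-m=n_0+D.
\]
So the interval contains points $\theta_0<\dots<\theta_D$ with $h(\theta_\nu)=\pi(n_0+\nu)$. By \eqref{less2}, $G(\theta_\nu)$ is nonzero and has sign $(-1)^{n_0+\nu}$. Thus $G$ vanishes in each of the $D$ intervals $(\theta_{\nu-1},\theta_\nu)$.

This gives $D$ distinct zeros of $g_{k,m}$ in the interior of $\cA$, where $\Delta^\ell E_{k'}\ne0$. Their $j$-values are $D$ distinct roots of $F_{k,m}$, and so they are all of its roots. By \eqref{faber} and the injectivity of $j$, any other zero of $g_{k,m}$ in $\cF$ is a zero of $E_{k'}$, and hence an endpoint of $\cA$. This proves the first assertion.

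It also shows that each $(\theta_{\nu-1},\theta_\nu)$ contains exactly one zero, which is simple. The number of zeros with argument in a given interval $[\theta',\theta'']\subset\left[\frac\pi2,\frac{2\pi}3\right]$ is therefore
\[
\frac{h(\theta'')-h(\theta')}{\pi}+O(1)=\frac{k(\theta''-\theta')}{2\pi}+O(m),
\]
out of a total of $\frac k{12}+O(m)$. For fixed $m$ and $k\to\infty$, the proportion tends to $(\theta''-\theta')/\frac\pi6$. This is the uniform distribution. \qed

\section{Sharpening the Constants}\label{constants}
For large weights, one can gain a little by not rounding. Put $\kappa=e^{-\pi\sqrt3}$. By the product formula for $\Delta$, the numbers $230$, $1.12$ and $12500$ in \eqref{step2} and \eqref{AB} may be replaced by
\[
\kappa^{-1},\qquad\prod_{n\ge1}(1+\kappa^n)^{24}<e^{0.10424},\qquad e^{3\pi}\prod_{n\ge1}(1-e^{-3\pi n})^{-24}<e^{3\pi+0.00194},
\]
respectively. Then
\begin{align*}
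\log A&<3\pi-\pi\sqrt3-12\log\tfrac32+0.10618<-0.776,\\
\log B&=\pi\left(\sqrt3-\tfrac43\right)<1.2527.
\end{align*}
Suppose $1\le m\le0.6194\,\ell$. Since $0.6194\cdot1.2527<0.776$, we have $A^\ell B^m\to0$ and $\frac k2-2\pi m\to\infty$ as $k\to\infty$, uniformly in $m$. So \eqref{less2} holds for large $k$, and the count in \S\ref{count} puts all the zeros on $\cA$. This recovers the first case of \cite[Theorem~A]{CJ}.

\section{Proof of Theorem \ref{first}}\label{m1}
Theorem~\ref{main} covers $\ell\ge3$. If $\ell=1$, then $g_{k,1}=\Delta E_{k'}$, whose only possible zeros in $\cF$ are the endpoints of $\cA$. If $\ell=2$, then $g_{k,1}=\Delta^2E_{k'}\cdot(j-w)$ for some constant $w$. The coefficient of $q^2$ in this product is $-48+240a-504b+744-w$, and it must vanish. Hence
\[
w=696+240a-504b\in[192,1176]\subset j(\cA),
\]
and the one remaining zero also lies on $\cA$. \qed

\end{document}
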